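\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Lone}{\mathbb{L}\langle 1\rangle}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\sAut}{\mathrm{sAut}}
\newcommand{\xra}{\xrightarrow}

\title[The manifold set and the fundamental group]{The manifold set, the fundamental group and the Borel conjecture}
\author{Claude}
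\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when an infinite structure set forces a homotopy type to contain infinitely many manifolds. For fundamental groups with finitely generated $L$-groups we give necessary and sufficient conditions in dimension $6$ and, under a homological assumption, in every even dimension above $6$ not divisible by $8$. We determine the dimensions in which infinitely many normal invariants force infinitely many polarised homeomorphism types. We also prove that, for orientable manifolds in high dimensions, the Borel conjecture for the manifold set implies the Borel conjecture for the structure set.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented topological manifold of dimension $n\ge5$ with fundamental group $\pi$. We use the notation of Crowley and Macko \cite{CM}. The \emph{manifold set} $\sM(M)$ consists of the homeomorphism types within the homotopy type of $M$. The subset $\sM^s(M)$ consists of those within its simple homotopy type, and $\sM^{s/h}(M)$ is the quotient of $\sM^s(M)$ by $h$-cobordism. Surgery theory computes the simple structure set $\sS^s(M)$, and there are surjections
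\[
\sS^s(M)\to\sM^s_\pi(M)\to\sM^s(M)\to\sM^{s/h}(M).
\]
Here the \emph{polarised manifold set} $\sM^s_\pi(M)$ is the quotient of $\sS^s(M)$ by the group $\sAut_\pi(M)$ of simple self-equivalences inducing the identity on $\pi$.

The leading question of \cite{CM} is when infinitude survives these surjections. We consider it one fundamental group at a time. Say that $\pi$ has \emph{property $(P_n)$} if
\[
|\sS^s(M)|=\infty\quad\Longrightarrow\quad|\sM^{s/h}(M)|=\infty
\]
for every closed oriented $n$-manifold $M$ with fundamental group $\pi$.

\begin{ques}\label{q:main}
Which finitely presented groups have property $(P_n)$?
\end{ques}

The trivial group has $(P_n)$ for all $n\ge5$ by \cite[Theorem 1.4]{CM}. Groups with torsion have $(P_{4k+3})$, because Chang and Weinberger \cite{CW} showed that all the manifold sets in question are infinite. On the other hand, $\Z^r$ fails $(P_{4k+2})$ for $r\ge3$ by \cite[Theorem 1.6]{CM}.

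Our first theorem shows that in most even dimensions finite manifold sets occur for a very large class of groups, with or without torsion. Recall that $\sS^s(M)$ is an extension of the image of the normal invariant map $\eta$ by the image of Wall realisation $\omega\colon L^s_{n+1}(\Z\pi)\to\sS^s(M)$. Put $b_i=\dim H_i(\pi;\Q)$.

\begin{thm}\label{thmA}
Let $n\ge6$ be even and not divisible by $8$. Let $\pi$ be a finitely presented group for which $L^s_{n+1}(\Z\pi)$ is finitely generated. Let $r\ge0$, where we require $r=0$ unless $n\equiv2\bmod4$ and $b_2>0$. Then there is a closed smooth oriented $n$-manifold $M$ with fundamental group $\pi$ such that $\sM^s_\pi(M)$ is finite, $\rk\im(\eta)=r$, and
\[
\rk\im(\omega)=
\begin{cases}
\rk L^s_3(\Z\pi)&\text{if }n\equiv2\bmod4,\\
\rk L^s_1(\Z\pi)-b_1&\text{if }n\equiv4\bmod8.
\end{cases}
\]
\end{thm}

This leads to necessary and sufficient conditions for $(P_n)$.

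\begin{thm}\label{thmB}
Let $n$ and $\pi$ be as in Theorem \ref{thmA}.
\begin{enumerate}
\item Suppose that $n=6$, or more generally that $n\equiv2\bmod4$ and $b_j=0$ for $j=6,10,\dots,n-4$. Then $\pi$ has $(P_n)$ if and only if $L^s_3(\Z\pi)$ is finite and $b_2=0$.
\item Suppose that $n\equiv4\bmod8$ and $b_n=0$. Then $\pi$ has $(P_n)$ if and only if $\rk L^s_1(\Z\pi)=b_1$.
\end{enumerate}
\end{thm}

By an \emph{FJ-group} we mean a group $\pi$ with a finite model for $B\pi$, with $\Wh(\pi)=0$, and whose assembly map $H_*(B\pi;\LL)\to L_*(\Z\pi)$ is an isomorphism. Torsion-free groups which are hyperbolic, CAT(0) or virtually polycyclic are FJ-groups \cite{BL,BFL}.

\begin{cor}\label{corC}
\begin{enumerate}
\item An FJ-group with $b_i=0$ for all $i\ge2$ has $(P_n)$ for all $n\ge5$. An FJ-group with $b_2>0$, or with $b_i>0$ for some odd $i\ge3$, fails $(P_n)$ for infinitely many $n$.
\item Let $\pi$ be torsion-free virtually polycyclic, or an FJ-group of cohomological dimension at most $3$. Then $\pi$ has $(P_n)$ for all $n\ge5$ if and only if $b_i=0$ for all $i\ge2$.
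\item A finitely generated abelian group has $(P_n)$ for all $n\ge5$ if and only if it is finite or infinite cyclic.
\end{enumerate}
\end{cor}

Crowley and Macko gave three conditions under which infinitely many normal invariants produce infinitely many manifolds, and asked whether this can ever fail \cite[Theorem 1.5 and Question 1.10]{CM}. Theorem \ref{thmA} shows that it can. The next theorem determines the dimensions in which it fails for the polarised manifold set. Its first part needs no hypothesis on $\pi$. We write $c\colon M\to B\pi$ for the classifying map.

\begin{thm}\label{thmD}
\begin{enumerate}
\item If $4$ divides $n$ and $\eta(\sS^s(M))$ is infinite, then $\sM^s_\pi(M)$ is infinite. If in addition $c_*[M]=0\in H_n(\pi;\Q)$, or $\mathrm{Out}(\pi)$ is finite, then $\sM^{s/h}(M)$ is infinite.
\item For $n\ge5$, there is an $n$-manifold $M$ with $\eta(\sS^s(M))$ infinite and $\sM^s_\pi(M)$ finite if and only if $n\ge6$ and $4\nmid n$.
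\end{enumerate}
\end{thm}

\subsection{Aspherical manifolds}

For aspherical manifolds, the difference between the manifold set and the structure set is the difference between two forms of the Borel conjecture. The weak form says that homotopy equivalent closed aspherical manifolds are homeomorphic. The strong form says that they are \emph{topologically rigid}: every homotopy equivalence is homotopic to a homeomorphism. The examples above show that in general self-equivalences can account for almost all of a structure set. We prove that this cannot happen for all aspherical manifolds at once, unless they are all rigid.

\begin{thm}\label{thmE}
Let $M$ be a closed oriented aspherical manifold of dimension $n\ge5$. There are closed oriented aspherical locally symmetric spaces $F_0,\dots,F_3$, depending only on $n$ and of arbitrarily large dimension, with the following properties.
\begin{enumerate}
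\item If $|\sM(M\times F_i)|=1$ for all $i$, then $\Wh(\pi)=0$, the $L$-theory assembly map of $\pi$ is an isomorphism, and $M$ is topologically rigid.
\item If $|\sM(M\times F_i)|<\infty$ for all $i$, then $\pi$ satisfies the Novikov conjecture.
\end{enumerate}
\end{thm}

\begin{cor}\label{corF}
The following statements about closed orientable aspherical manifolds are equivalent.
\begin{enumerate}
\item In all sufficiently large dimensions, homotopy equivalent manifolds are homeomorphic.
\item In all dimensions $n\ge5$, every homotopy equivalence is homotopic to a homeomorphism.
\end{enumerate}
\end{cor}

\subsection{Further discussion}

That stabilisation absorbs the action of an odd $L$-group goes back to Kreck \cite[Theorem E]{Kr} for finite groups. Crowley and Macko used this idea for $\Z^r$, by way of the cancellation theorem of Crowley and Sixt \cite{CSi} for polycyclic-by-finite groups. We replace cancellation by an argument with affine actions, which is why Theorem \ref{thmA} applies to hyperbolic groups, for instance. The theorem also confirms the expectation in \cite[Remark 5.9]{CM} about the groups $\Z\times T$ with $T$ finite abelian.

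The examples with $\im(\eta)$ infinite rest on a different mechanism. A non-zero higher signature allows a self-equivalence to translate the $\sL$-class along the kernel of $c_*$. In dimensions divisible by $4$ a Pontryagin number obstructs this for polarised self-equivalences.

Weak forms of rigidity were studied systematically by Kreck and L\"uck \cite{KL}. The proof of Theorem \ref{thmE} combines Siebenmann periodicity with Mostow rigidity; we have not found the statement in the literature. In dimension $4$, a counterexample to the weak Borel conjecture is given in the preprint \cite{O}.

Our answer to Question \ref{q:main} is not complete. We have no criterion for an individual dimension which is odd or divisible by $8$. Also, Corollary \ref{corC}(1) leaves out the FJ-groups whose rational homology above degree $1$ is non-zero and concentrated in even degrees $\ge4$.

Section \ref{s:prelim} collects the surgery theory we use. Section \ref{s:infinite} proves Theorem \ref{thmD}(1). Section \ref{s:even} proves Theorems \ref{thmA} and \ref{thmB} and Corollary \ref{corC}. Section \ref{s:odd} proves Theorem \ref{thmD}(2), and Section \ref{s:asph} proves Theorem \ref{thmE}.

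\section{Surgery preliminaries}\label{s:prelim}

For a connected complex $X$ with fundamental group $\pi$ there is Ranicki's natural exact sequence
\begin{equation}\label{eq:ses}
H_{m+1}(X;\Lone)\xra{A}L^s_{m+1}(\Z\pi)\xra{\omega}\bS^s_{m+1}(X)\xra{\eta}H_m(X;\Lone)\xra{A}L^s_m(\Z\pi).
\end{equation}
For $X=M$ and $m=n$ it is the surgery exact sequence, under a bijection $s\colon\sS^s(M)\to\bS^s_{n+1}(M)$ \cite[Theorem 18.5]{R92}. The same holds with the decoration $h$. We orient the source of a structure so that the structure has degree one. For an orientation preserving self-equivalence $h$, the composition formula \cite{R09} reads
\begin{equation}\label{eq:comp}
s(h\circ f)=s(h)+h_*s(f).
\end{equation}
If $h$ reverses the orientation, the last term changes sign. If $h$ induces the identity on $\pi$, then $h_*$ is the identity on $\im(\omega)$, by naturality of \eqref{eq:ses}.

There is a natural isomorphism $H_m(X;\Lone)\otimes\Q\cong\bigoplus_{k>0}H_{m-4k}(X;\Q)$. It takes the normal invariant of $f\colon N\to M$ to $f_*(\sL(N)\cap[N])-\sL(M)\cap[M]$ \cite[Remark 18.4]{R92}. The assembly map of a free abelian group is injective \cite[Example 24.16]{R92}. Mapping $\pi$ onto $\Z^{b_1}$, we obtain two consequences: $A$ is rationally injective on the summands $H_0$ and $H_1$, and the normal invariant of a structure has no rational component in these two degrees.

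We therefore put
\[
H(M)=\bigoplus_{\substack{2\le j\le n-4\\ j\equiv n\bmod4}}H_j(M;\Q),
\]
and let $\lambda_M\in H(M)$ be the corresponding part of $\sL(M)\cap[M]$. We obtain a homomorphism
\[
\ell\colon\sS^s(M)\to H(M),\qquad \ell[f\colon N\to M]=f_*\lambda_N-\lambda_M .
\]
Let $\Lambda$ be its image and $\Lambda_\Q$ the rational span of $\Lambda$.

\begin{lem}\label{lem:lattice}
\begin{enumerate}
\item The group $\Lambda$ is a quotient of the finitely generated group $\im(\eta)$ by a finite subgroup. Hence $\im(\omega)$ has finite index in $\ker(\ell)$.
\item We have $\ker(c_*|_{H(M)})\subseteq\Lambda_\Q$. Equality holds if $\pi$ is an FJ-group. It also holds, for any $\pi$, if $M$ is smooth and $H(M)=H_2(M;\Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the preceding remarks. The inclusion in (2), and the equality for FJ-groups, hold because $A$ factors through $H_n(B\pi;\LL)$.

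For the last claim we use that the higher signatures associated to classes in $H^2(\pi;\Q)$ are homotopy invariants of smooth manifolds for every group $\pi$ \cite{CGM,Mat}. Thus $c_*\ell$ vanishes on smoothable structures. These contain a subgroup of finite index in the structure set \cite{We}, so $c_*\ell=0$.
\end{proof}

We also need two results of Kreck \cite[Proposition 4 and \S4]{Kr}. Let $q\ge3$ and let $B\to BSO$ be a fibration, where $B$ is connected and has finite skeleta.
\begin{enumerate}
\item[(K1)] Every $2q$-dimensional $B$-bordism class contains a manifold whose map to $B$ is $q$-connected.
\item[(K2)] Suppose that two such manifolds are $B$-bordant and have the same Euler characteristic. Then they become diffeomorphic after connected sum with sufficiently many copies of $S^q\times S^q$. The diffeomorphism can be chosen compatible with the maps to the normal $(q-1)$-type. In particular it preserves orientations and the identifications of $\pi_1$ and $H_2$ with $\pi_1(B)$ and $H_2(B)$.
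\end{enumerate}

\section{Conditions forcing an infinite manifold set}\label{s:infinite}

The first lemma is a form of the divisibility argument of \cite[\S\S3--4]{CM}.

\begin{lem}\label{lem:div}
Suppose that $\Lambda\ne0$ and $\lambda_M\in\Lambda_\Q$. Then $\sM^{s/h}(M)$ is infinite. In particular, this holds if $\im(\eta)$ is infinite and $b_j=0$ for all $j\equiv n\bmod4$ with $2\le j\le n-4$.
\end{lem}

\begin{proof}
For $x\in H(N)$, the values of integral cohomology classes on $x$ form a cyclic subgroup of $\Q$. Let $d(x)\ge0$ be its generator. Then $d(\lambda_N)$ is an $h$-cobordism invariant of $N$, and for a structure $f\colon N\to M$ it equals $d(\lambda_M+\ell[f])$.

If $\lambda_M\ne0$, choose $t>0$ with $t\lambda_M\in\Lambda$. Then $\lambda_M+\Lambda$ contains $(1+it)\lambda_M$ for all $i\in\Z$. If $\lambda_M=0$, it contains all multiples of a non-zero vector. In both cases $d$ takes infinitely many values on it. Under the hypotheses of the last sentence of the lemma, $\Lambda_\Q=H(M)\neq0$ by Lemma \ref{lem:lattice}.
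\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
By Poincar\'e duality we identify $H(M)$ with the sum of the groups $H^{4k}(M;\Q)$ for $0<4k<n$. Since $4$ divides $n$, the symmetric form $b(v,w)=\langle v\cup w,[M]\rangle$ on $H(M)$ is non-singular. Let $C\subseteq H(M)$ be the subspace of classes pulled back from $B\pi$. Its orthogonal complement is $\ker(c_*|_{H(M)})$. Lemma \ref{lem:lattice} therefore gives
\begin{equation}\label{eq:perp}
C^\perp\subseteq\Lambda_\Q\qquad\text{and so}\qquad\Lambda_\Q^\perp\subseteq C.
\end{equation}

Let $f\colon N\to M$ be a structure and $v=\ell[f]$. Then
\[
b(\lambda_M+v,\lambda_M+v)=\sum_{0<4k<n}\langle\sL_k(N)\sL_{n/4-k}(N),[N]\rangle
\]
is a Pontryagin number of $N$. If it takes infinitely many values, then $\sM^{s/h}(M)$ is infinite and we are done. Otherwise this polynomial in $v$ is constant on $\Lambda$. This means that $b(\Lambda,\Lambda)=0$ and $b(\lambda_M,\Lambda)=0$. By \eqref{eq:perp} we obtain
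\[
\lambda_M+\Lambda\subseteq C.
\]

The class $\lambda_M+v$ is the relevant part of $(f^{-1})^*\sL(N)$, and replacing $f$ by $h\circ f$ applies $(h^{-1})^*$ to it. Elements of $\sAut_\pi(M)$ act trivially on $C$. Hence structures with different values of $\ell$ are different in $\sM^s_\pi(M)$, and this set is infinite.

If two structures have $h$-cobordant sources, then their classes $\lambda_M+v$ are related by a self-equivalence of $M$. Self-equivalences act on $C$ through $\mathrm{Out}(\pi)$. So $\sM^{s/h}(M)$ is infinite if $\mathrm{Out}(\pi)$ is finite. Finally, if $c_*[M]=0$ then $C\subseteq C^\perp$. Thus $\lambda_M\in\Lambda_\Q$ by \eqref{eq:perp}, and Lemma \ref{lem:div} applies.
\end{proof}

\section{Even-dimensional manifolds with finite manifold set}\label{s:even}

Fix $n=2q$, $\pi$ and $r$ as in Theorem \ref{thmA}. We first build a $3$-complex with suitable self-equivalences. We then realise these on a manifold, and finally count orbits.

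Let $K_0$ be a finite presentation complex for $\pi$. By Hopf's theorem, $H_2(K_0)\to H_2(\pi)$ is onto and its kernel consists of spherical classes. The kernel is free abelian. Attaching $3$-cells along a basis gives a finite $3$-complex $K$ with
\[
\pi_1(K)=\pi,\qquad H_2(K)=H_2(\pi),\qquad H_3(K)=0.
\]
If $r>0$, choose $u\in H^2(\pi;\Z)$ and $a\in H_2(\pi;\Z)$ with $u(a)>0$.

\begin{lem}\label{lem:complex}
There is a finite $3$-complex $X$, with a map to $K$ inducing an isomorphism on $\pi_1$, such that
\[
H_2(X)=H_2(\pi)\oplus\Z e_1\oplus\dots\oplus\Z e_r
\]
with each $e_i$ spherical. Moreover, $X$ has self-equivalences $\sigma_1,\dots,\sigma_r$ which induce the identity on $\pi$ and satisfy
\[
\sigma_{i*}(a)=a+u(a)e_i,\qquad\sigma_{i*}(e_j)=e_j .
\]
\end{lem}

\begin{proof}
The space $K\times(\C P^\infty)^r$ has self-equivalences with these properties: multiply the $i$th factor $\C P^\infty$ by the map $K\to\C P^\infty$ representing $u$. Let $X_0$ be its $3$-skeleton. Cellular approximation gives maps $\sigma\colon X_0\to X_0$ which are isomorphisms on $\pi_1$ and $\pi_2$ and have the required effect on $H_2$.

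We make them equivalences by a classical argument of Whitehead. Let $Z$ be the $3$-skeleton of the mapping cylinder of $\sigma$. Each of the two inclusions $X_0\to Z$ is an isomorphism on $\pi_1$ and $\pi_2$. For either inclusion, the homology of $(Z,X_0)$ with coefficients in $\Z\pi$ is concentrated in the top degree $3$, so it is stably free. The map $\pi_3(Z)\to\pi_3(Z,X_0)$ is onto. So after wedging $Z$ with $3$-spheres, each inclusion extends to a homotopy equivalence from $X_0\vee\bigvee_t S^3$. The Euler characteristic shows that $t$ is the same for both. One equivalence followed by the inverse of the other is a self-equivalence which agrees with $\sigma$ on $\pi_1$ and $H_2$. Take $X=X_0\vee\bigvee_tS^3$ with $t$ large enough for all $r$ maps.
\end{proof}

Let $B=X\times BO\langle q+1\rangle$, mapped to $BSO$ through the second factor, which is the $q$-connected cover of $BO$. We choose a class in $\Omega_n(B)$. If $r=0$ we take the zero class. If $r>0$, then $n=4k+2$. In this case choose a framed surface $\Sigma\to X$ representing $a$, and a closed smooth almost parallelisable $4k$-manifold $P$ of signature $p\ne0$ \cite{MK}. The normal bundle of $P$ is pulled back from $S^{4k}$, so it lifts to $BO\langle q+1\rangle$. We take the class $4[\Sigma\times P]$.

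By (K1) our class is represented by a smooth manifold $M$ whose map $\kappa\colon M\to X$ is $q$-connected. Put
\[
M_g=M\,\sharp\,g(S^q\times S^q).
\]
Below degree $q$ the homology of $M_g$ is that of the $3$-complex $X$, and $q$ is not divisible by $4$. By Poincar\'e duality,
\[
H(M_g)=\begin{cases}H_2(X;\Q)&\text{if }n\equiv2\bmod4,\\0&\text{if }n\equiv4\bmod8.\end{cases}
\]
Lemma \ref{lem:lattice} shows that $\Lambda_\Q$ has basis $e_1,\dots,e_r$. If $r>0$, then $\lambda_{M_g}=4pa$ by bordism invariance.

Choose generators $\theta_1,\dots,\theta_m$ of $L^s_{n+1}(\Z\pi)$.

\begin{lem}\label{lem:selfeq}
For $g$ large there are orientation preserving elements $t_1,\dots,t_m$ and $h_1,\dots,h_r$ of $\sAut_\pi(M_g)$ such that:
\begin{enumerate}
\item $t_j$ induces the identity on $H_2(M_g)$ and $s(t_j)=\omega(\theta_j)$;
\item $h_i$ induces $\sigma_{i*}$ on $H_2(M_g)=H_2(X)$.
\end{enumerate}
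\end{lem}

\begin{proof}
Let $f\colon N\to M$ be a simple homotopy equivalence from a smooth manifold, and let $\sigma$ be the identity of $X$ or one of the $\sigma_i$. Suppose that $N$ has a $B$-structure over $\kappa f$ which is bordant to $\sigma_*[M]$. Then (K2) gives, for all large $g$, a diffeomorphism $\phi\colon M_g\to N\,\sharp\,g(S^q\times S^q)$ such that $(f\,\sharp\,\id)\circ\phi$ preserves the orientation and agrees with $\sigma$ on $\pi_1$ and $H_2$. This simple self-equivalence represents the structure $f\,\sharp\,\id$.

For (1), let $f$ be the result of smooth Wall realisation of $\theta_j$ on $M$, and let $\sigma=\id$. The normal bordism from $\id_M$ to $f$ is a $B$-bordism, and $s(f\,\sharp\,\id)=\omega(\theta_j)$.

For (2), the kernel of $\Omega_2^{\mathrm{fr}}(X)\to H_2(X)$ is annihilated by $4$. Hence
\[
\sigma_{i*}[M]=[M]+[S^2\times P'],
\]
where $S^2\to X$ represents $e_i$ and $P'$ is the connected sum of $4u(a)$ copies of $P$. As $M$ is spin, we can represent $e_i$ by an embedding $S^2\times D^{4k}\subset M$. Replace this piece by $S^2\times P'_0$, where $P'_0$ is $P'$ minus an open disc. The resulting manifold $M'$ is $B$-bordant to $M\sqcup(S^2\times P')$.

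The normal map $P'_0\to D^{4k}$ gives a degree one normal map $M'\to M$. Its target bundle is the sum of $\nu_M$ and a bundle pulled back from $S^{4k}$, so any normal bordism of this map is a $B$-bordism. Its surgery obstruction is that of $S^2\times P'_0\to S^2\times D^{4k}$ relative to the boundary. This lies in $L_{4k+2}(\Z)=\Z/2$ and is additive in $P'$, so it vanishes. Surgery therefore produces a simple homotopy equivalence $f\colon N\to M$ with $[N]=\sigma_{i*}[M]$, as required.
\end{proof}

\begin{lem}\label{lem:affine}
Let $\ell\colon S\to\Lambda$ be a surjection from a finitely generated abelian group onto a free abelian group, with kernel $S_0$. Let a group $G$ act on $S$ by affine maps whose linear parts are the identity on $S_0\otimes\Q$. Suppose that:
\begin{enumerate}
\item the action covers an action on $\Lambda$ by translations, with finitely many orbits;
\item the kernel $G_0$ of the action on $\Lambda$ has the property that $G_0\cdot0$ spans $S_0\otimes\Q$.
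\end{enumerate}
Then $G$ has finitely many orbits on $S$.
\end{lem}

\begin{proof}
For $x\in S\otimes\Q$, the map $h\mapsto hx-x$ is a homomorphism $G_0\to S_0\otimes\Q$. It depends only on $y=\ell(x)$, and it depends on $y$ affinely. Let $T(y)$ be the span of its image. The set
\[
D=\{y\in\Lambda\otimes\Q\mid T(y)\ne S_0\otimes\Q\}
\]
is defined by the vanishing of minors, so it is Zariski closed. Since $G_0$ is normal in $G$ and the linear parts fix $S_0\otimes\Q$, we have $T(hy)=T(y)$ for all $h\in G$. By (1), every $G$-orbit in $\Lambda\otimes\Q$ is a translate of a lattice of full rank, and so is Zariski dense. Thus $D$ is empty or everything. By (2), $0\notin D$, so $D$ is empty.

Consequently $G_0$ acts on each fibre of $S\to\Lambda$, taken modulo torsion, through a group of translations of finite index. It therefore has finitely many orbits on each fibre. Together with (1) this proves the lemma.
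\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We show that $M_g$ has the required properties for $g$ as in Lemma \ref{lem:selfeq}. We have already seen that $\rk\im(\eta)=\rk\Lambda=r$.

The classifying map of $M_g$ factors through $K$. Hence the rational image of $A\colon H_{n+1}(M_g;\Lone)\to L^s_{n+1}(\Z\pi)$ comes from the groups $H_j(K;\Q)$ with $j\equiv n+1\bmod4$. These vanish if $n\equiv2\bmod4$. If $n\equiv4\bmod8$, only $H_1$ contributes, and the image has rank $b_1$. This gives the rank of $\im(\omega)$.

The group $S=\sS^s(M_g)$ is finitely generated by \eqref{eq:ses}. Let $G$ be generated by the $t_j$ and the $h_i$. By \eqref{eq:comp} and Lemma \ref{lem:lattice}(1), it acts affinely on $S$, with linear parts fixing $\ker(\ell)\otimes\Q=\im(\omega)\otimes\Q$. Each $h\in G$ fixes the classes $e_i$, so
\[
\ell[h\circ f]=h_*(\lambda_{M_g}+\ell[f])-\lambda_{M_g}=\ell[f]+(h_*\lambda_{M_g}-\lambda_{M_g}).
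\]
Thus $t_j$ acts trivially on $\Lambda$, while $h_i$ translates it by $4p\,u(a)e_i$. This verifies hypothesis (1) of Lemma \ref{lem:affine}. Hypothesis (2) holds because $t_j\cdot0=\omega(\theta_j)$. So $S/G$ is finite, and it maps onto $\sM^s_\pi(M_g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If the stated condition fails, then Theorem \ref{thmA} provides a manifold with infinite structure set and finite $\sM^{s/h}$.

Conversely, suppose that the condition holds, and let $M$ be an $n$-manifold with fundamental group $\pi$ and infinite structure set. Then $\im(\omega)$ is finite. This is clear in case (1). In case (2) it holds because $A$ is rationally injective on $H_1(M;\Q)$. So $\im(\eta)$ is infinite. Now apply Lemma \ref{lem:div} in case (1) and Theorem \ref{thmD}(1) in case (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
(1) For an FJ-group, $L_m(\Z\pi)$ is finitely generated of rank $\sum_{j\equiv m\bmod4}b_j$. If $b_i=0$ for all $i\ge2$, then $\im(\omega)$ is finite for every $M$, because $c_*$ is an isomorphism on $H_0$ and $H_1$. Lemma \ref{lem:div} then gives $(P_n)$. If $b_2>0$ or some $b_{4i+3}>0$, then Theorem \ref{thmA} shows that $(P_n)$ fails for all $n\equiv2\bmod4$. If $b_{4i+1}>0$ for some $i\ge1$, it fails for all $n\equiv4\bmod8$.

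(2) The case of cohomological dimension at most $3$ follows from (1). Let $\pi\ne1$ be torsion-free and virtually polycyclic. By (1) it suffices to show that if $b_2=0$ and $b_i=0$ for all odd $i\ge3$, then $b_i=0$ for all $i\geq 2$. A group with $b_2=0$ and $b_1\ge2$ contains a non-abelian free subgroup \cite{St}. So $b_1\le1$, and the equation
\[
0=\chi(\pi)=1-b_1+b_4+b_6+\cdots
\]
gives the claim.

(3) Write $\pi=T\times\Z^d$ with $T$ finite. By Shaneson splitting, the groups $L^s_*(\Z\pi)$ are finite sums of $L$-groups of $\Z T$ with various decorations, so they are finitely generated. If $d\ge2$, then $b_2>0$ and $(P_6)$ fails. If $d=1$ and $T\ne1$, then $L_1^s(\Z\pi)$ contains $L_0^h(\Z T)$, which has rank at least $2$. So $(P_{12})$ fails. The group $\Z$ is covered by (1).

Finally let $\pi$ be finite. If $\im(\eta)$ is infinite, use Lemma \ref{lem:div}. If $\im(\omega)$ is infinite, the argument is classical \cite[Chapters 13--14]{Wa}. In that case $n$ is odd and some $\theta\in L^s_{n+1}(\Z\pi)$ has a multisignature which is not a rational multiple of the regular representation. The structures $\omega(i\theta)$ then have distinct $\rho$-invariants. The $\rho$-invariant is an $h$-cobordism invariant up to sign and the action of the finite group $\mathrm{Aut}(\pi)$, so $\sM^{s/h}(M)$ is infinite.
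\end{proof}

\section{Odd-dimensional manifolds with finite manifold set}\label{s:odd}

There is no analogue of (K2) available to us in odd dimensions. Instead we start with a manifold which has the required self-equivalence, and create a higher signature away from its support. The method of cutting and regluing by Wall realisation is borrowed from \cite{BFMW}.

Let $n\ge7$ be odd and put $j=n-4$. By \cite{Sz} there is a closed flat manifold $Y$ with the rational homology of $S^j$. Its fundamental group $\pi$ is an FJ-group. Put
\[
W=(Y\times D^5)\,\natural\,(S^j\times D^5),\qquad M_0=\partial W=(Y\times S^4)\,\sharp\,(S^j\times S^4).
\]
The rational homology of $M_0$ lies in degrees $0$, $4$, $j$ and $n$. So $H(M_0)=H_j(M_0;\Q)$, with basis $y=[Y]$ and $e=[S^j]$. The rational Pontryagin classes of $M_0$ vanish.

Let $D\subset Y$ be a disc over which the boundary connected sum is formed. Regard $D\times D^5$ as a $j$-handle of $W$, and slide it over the $j$-handle of $S^j\times D^5$. The second handle is trivially attached, so the slide does not change the isotopy class of the attaching maps. It gives a diffeomorphism of $W$, whose restriction $\phi$ to $M_0$ satisfies
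\[
\phi_*(y)=y+e,\qquad\phi_*(e)=e .
\]
Let $Y_0\subset Y$ be the complement of a larger open disc, and put $U=Y_0\times D^4\subset M_0$. We may take $\phi$ to be the identity near $U$. Write $M_0=U\cup_ZU'$ with $Z=\partial U$. Since $j\ge3$, general position shows that $U$, $U'$ and $Z$ all have fundamental group $\pi$.

\begin{lem}\label{lem:odd}
There is a closed oriented $n$-manifold $M$ with fundamental group $\pi$ and a homology equivalence $M\to M_0$ over $B\pi$ with the following properties. We have $\lambda_M=ty$ with $t\ne0$, and some orientation preserving $h\in\sAut_\pi(M)$ induces $\phi_*$ on homology.
\end{lem}

\begin{proof}
Choose $\xi\in H_n(M_0;\Lone)$ whose rational image is $ty$ with $t\ne0$, and put $\theta=A(\xi)\in L_n(\Z\pi)$. Wall realisation gives a normal map
\[
(V;Z,Z')\to(Z\times I;Z\times0,Z\times1)
\]
with obstruction $\theta$. It is the identity on $Z$ and a homotopy equivalence $\psi$ on $Z'$. In odd dimensions the obstruction to surgery up to integral homology equivalence lies in a subgroup of $L_n(\Z)=0$ \cite[\S2]{CSh}. So we may assume that $V\to Z\times I$ is an isomorphism on $\pi_1$ and on integral homology.

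The space $Q=U\cup_ZV\cup_\psi U'$ is a finite Poincar\'e complex with fundamental group $\pi$. Collapsing $V$ gives a homology equivalence $Q\to M_0$. The identity of $U\cup V$ and the restriction of $\phi$ to $U'$ define a self-equivalence of $Q$ which covers $\phi$ and induces the identity on $\pi$.

Consider the closed manifold $M_1=U\cup_ZV\cup_{Z'}(-V)\cup_ZU'$. Mapping $-V$ to a collar of $Z$ in $U'$ gives a degree one normal map $M_1\to Q$ with surgery obstruction $-\theta$. Its target bundle is pulled back from $M_0$, so $\sL(M_1)=1$. The normal invariants of $Q$ form a torsor under $H_n(Q;\Lone)\cong H_n(M_0;\Lone)$. Changing a normal invariant by $\xi$ changes the surgery obstruction by $A(\xi)$, and changes the homology $\sL$-class by the rational image of $\xi$ \cite[\S\S17--18]{R92}. Changing $M_1\to Q$ in this way and doing surgery, we obtain a homotopy equivalence $M\to Q$ with $\lambda_M=ty$. The self-equivalence of $Q$ gives $h$, which is simple because $\Wh(\pi)=0$.
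\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}(2)]
For $n=5$ we have $H(M)=0$, so $\im(\eta)$ is always finite. Dimensions divisible by $4$ are excluded by part (1). For $n\equiv2\bmod4$, apply Theorem \ref{thmA} with $\pi=\Z^2$ and $r=1$.

For odd $n\ge7$ take $M$ from Lemma \ref{lem:odd}. The group $\pi$ has no rational homology in positive even degrees, so $\im(\omega)$ is finite. By Lemma \ref{lem:lattice}, the map $\ell$ has finite kernel and $\Lambda$ is an infinite cyclic subgroup of $\Q e$. In particular $\im(\eta)$ is infinite. Finally
\[
\ell[h\circ f]=h_*(ty+\ell[f])-ty=\ell[f]+te .
\]
So $h$ has finitely many orbits on $\Lambda$, and hence on $\sS^s(M)$.
\end{proof}

\section{The manifold set of an aspherical manifold}\label{s:asph}

Now let $M$ be aspherical. By \eqref{eq:comp}, self-equivalences act on the structure set by affine maps, and it is their translation parts which can make the manifold set small. We remove these by taking a product with a suitable manifold.

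Let $m\ge2$ and let $\Gamma$ be a torsion-free cocompact lattice in $Sp(2m,\C)$. Its locally symmetric space $F$ is a closed oriented aspherical manifold of dimension $d=m(2m+1)$. We use the following standard facts; see \cite{Mar}. Such lattices exist. Every non-trivial normal subgroup of $\Gamma$ has finite index, and $H_1(\Gamma)$ is finite. Every automorphism of $\Gamma$ is induced by an isometry of $F$.

The compact dual of the symmetric space is a Lie group. By proportionality, the Euler characteristic and the Pontryagin numbers of $F$ vanish. The group $\Gamma$ has a subgroup of even finite index \cite{Lu}, and passing to it kills the Stiefel--Whitney numbers. So we may assume that $F$ bounds a compact oriented manifold. We call such an $F$ a \emph{test manifold} if $d>n$. As $m$ varies, $d$ takes arbitrarily large values in every residue class modulo $4$.

\begin{lem}\label{lem:split}
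Let $F$ be a test manifold. Every self-equivalence of $M\times F$ is homotopic to $\alpha\times\beta$, where $\alpha$ is a self-equivalence of $M$ and $\beta$ is an isometry of $F$. In particular, every self-equivalence is simple.
\end{lem}

\begin{proof}
Let $\varphi$ be an automorphism of $\pi\times\Gamma$. The projections of $\varphi(\pi)$ and $\varphi(\Gamma)$ to $\Gamma$ are commuting normal subgroups. Since $\Gamma$ is not virtually abelian, one of them is trivial. The group $\Gamma$ does not embed in $\pi$, because $d>n$. Hence $\varphi(\pi)\subseteq\pi$. The same argument for $\varphi^{-1}$ gives equality. It follows that $\varphi(\Gamma)\subseteq Z(\pi)\times\Gamma$. The centre $Z(\pi)$ is torsion-free and $H_1(\Gamma)$ is finite, so $\varphi(\Gamma)=\Gamma$.

The first claim now follows from asphericity. The second follows from the product formula for Whitehead torsion, since $\chi(F)=0$.
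\end{proof}

The projection $\mathrm{pr}\colon M\times F\to M$ has a section, so it induces a surjection
\[
\mathrm{pr}_*\colon\sS^h(M\times F)=\bS^h_{n+d+1}(M\times F)\to\bS^h_{n+d+1}(M).
\]

\begin{lem}\label{lem:linear}
For every self-equivalence $h\simeq\alpha\times\beta$ of $M\times F$ and every structure $f$ on $M\times F$,
\[
\mathrm{pr}_*s(h\circ f)=\pm\,\alpha_*\mathrm{pr}_*s(f)\in\bS^h_{n+d+1}(M).
\]
If $d$ is even, the same holds with the decoration $s$.
\end{lem}

\begin{proof}
By \eqref{eq:comp} it suffices to show that $\mathrm{pr}_*s(h)=0$. As $\beta$ is a homeomorphism, $h$ and $\alpha\times\id_F$ define the same structure. Write $F=\partial W$ with $W$ connected. Then $\alpha\times\id_F$ is the boundary of the structure $\alpha\times\id_W$ on the pair $(M\times W,M\times F)$. By the exact sequence of the pair, it maps to zero in $\bS^h_{n+d+1}(M\times W)$. The map $\mathrm{pr}$ factors through $M\times W$, which gives the claim.

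If $d$ is even, then $\chi(W)=\chi(F)/2=0$. So $\alpha\times\id_W$ is a simple equivalence of pairs, and the same argument applies with the decoration $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Choose test manifolds $F_i$ of dimensions $d_i\equiv i\bmod4$. The map $H_k(M;\Lone)\to H_k(M;\LL)$ is bijective for $k>n$ and injective for $k=n$. Hence the groups $\bS^h_k(M)$ with $k\ge n+2$ are the relative terms of the $4$-periodic assembly map $A\colon H_*(M;\LL)\to L^h_*(\Z\pi)$. Each of the four relative terms occurs as some $\bS^h_{n+d_i+1}(M)$.

(1) Every structure on $M\times F_i$ is represented by a self-equivalence. Lemma \ref{lem:linear}, with $f=\id$, shows that the surjection $\mathrm{pr}_*$ is zero. So all the relative terms vanish and $A$ is an isomorphism. By \eqref{eq:ses} it follows that $\sS^h(M)=0$. In the same way, $\bS^s_{n+d_0+1}(M)=0$.

It remains to show that $\Wh(\pi)=0$. Let $\tau$ be an element of $\Wh(\pi)$, which is a direct summand of $\Wh(\pi\times\pi_1(F_i))$. Build an $h$-cobordism on $M\times F_i$ with torsion $\tau$. Its other end maps to $M\times F_i$ by a homotopy equivalence with torsion $\pm(\tau-(-1)^{n+d_i}\bar\tau)$. That end is homeomorphic to $M\times F_i$, so the torsion vanishes by Lemma \ref{lem:split}. Both parities of $d_i$ occur, so $\tau=\bar\tau=-\tau$. Therefore $\widehat H^k(\Z/2;\Wh(\pi))=\Wh(\pi)$ for all $k$. Consider the Rothenberg sequence \cite[Appendix C]{R92}
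\[
\bS^h_{k}(M)\to\widehat H^{k}(\Z/2;\Wh(\pi))\to\bS^s_{k-1}(M).
\]
For $k=n+d_0+2$ both outer terms vanish, so $\Wh(\pi)=0$. Since $\sS^h(M)=0$, the $s$-cobordism theorem shows that $M$ is topologically rigid.

(2) The self-equivalences of $M\times F_i$ have finitely many orbits on $\sS^h(M\times F_i)$. By Lemma \ref{lem:linear}, the automorphisms $\pm\alpha_*$ have finitely many orbits on $\bS^h_{n+d_i+1}(M)$. The same is then true of its image in $H_{n+d_i}(M;\LL)$, which is the kernel of $A$. A finitely generated abelian group with finitely many orbits under its automorphisms is finite. So $A$ is rationally injective in every degree, which is the Novikov conjecture for $\pi$.
\end{proof}

Corollary \ref{corF} follows from Theorem \ref{thmE}(1), since the manifolds $M\times F_i$ are aspherical and can be taken of arbitrarily large dimension.

\end{document}
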